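\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bq}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gp}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\map}{map}

\begin{document}

\title{The generalized Sullivan conjecture\\ in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
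\maketitle

\begin{abstract}
Let a compact connected Lie group $G$, with maximal torus $T$ and Weyl group $W$, act on a simply connected finite complex $X$. We show that the path components of the rational homotopy fixed point set map onto the $W$-invariant components of $X^T$. This map is bijective for every $X$ if and only if $G$ has rank at most two, and it is bijective in any rank when $X$ is elliptic. For a torus we prove that the fixed point set is a retract of the rational homotopy fixed point set once degrees are read modulo two. In particular, the inclusion of the former in the latter is surjective in cohomology. It is not injective on any component, unless $X$ is rationally contractible.
\end{abstract}

\section*{Introduction}

The generalized Sullivan conjecture, a theorem of Carlsson, Lannes and Miller \cite{car,lan,mil}, says that the fixed points of a finite $p$-group on a finite complex agree, after $p$-completion, with the homotopy fixed points. It remains true for $p$-toral groups \cite{not}. Its most basic content concerns path components: every homotopy fixed point can be deformed to a true one, and the component of the latter is well determined.

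Buijs, F\'elix, Huerta and Murillo \cite{bfhm} raised the corresponding question for connected groups at $p=0$. They proved that homotopy fixed point sets of elliptic spaces have elliptic components. For a torus acting on a space with finite dimensional rational homotopy, they showed that the inclusion of the fixed points is injective on rational homotopy groups, extending the case of the circle \cite{bfm}. They also showed that it is not an equivalence for minimal circle actions on elliptic spaces. Here we determine which parts of the conjecture hold in characteristic zero, for all compact connected Lie groups and without assuming ellipticity.

Throughout, $G\ne1$ is a compact connected Lie group with maximal torus $T$ and Weyl group $W$, and $X$ is a simply connected finite $G$-CW complex. Nothing is assumed about the fixed point sets. As in \cite{bfhm}, $X_\bq^{hG}$ is the homotopy fixed point set of the induced action on the rationalization $X_\bq$, that is, the space of sections of the fibrewise rationalization of
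$$
X\longrightarrow X_{hG}\longrightarrow BG.
$$
There is a natural map $k\colon X^G\to X_\bq^{hG}$.

If $G$ is not abelian, it acts on some disk without fixed points \cite{oli}. Taking the product with that disk empties $X^G$ and leaves $X_\bq^{hG}$ unchanged. The object to compare with is instead $X^T$ with its Weyl action. Our main result is the following (see Section 3).

\begin{theorem}\label{main}
There is a natural surjection
$$
\kappa\colon \pi_0(X_\bq^{hG})\longrightarrow \pi_0(X^T)^W,
$$
which is left inverse to $\pi_0(k)$ when $G=T$. It is a bijection if $G$ has rank at most two. It is a bijection in any rank if $X$ is rationally elliptic.
\end{theorem}

The bound on the rank is optimal, for every group (see Section 4).

\begin{theorem}\label{three}
If $G$ has rank at least three, there is a simply connected finite $G$-CW complex $X$ such that $X^T$ is a point and $X_\bq^{hG}$ has infinitely many path components. For the $3$-torus one can take $X\simeq S^2\vee S^5\vee S^5\vee S^8$.
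\end{theorem}

By Halperin's criterion \cite{hal}, a space with finite dimensional rational homotopy is elliptic exactly when, over $\mathbb C$, it receives no essential map from $BS^1$. The next statement thus shows how far the ellipticity theorem of \cite{bfhm} has an analogue for arbitrary finite complexes. Recall that for hyperbolic $X$ the components of $X_\bq^{hS^1}$ have infinite category \cite{bfm}.

\begin{corollary}\label{cor}
If $G$ has rank one, every map $BS^1\to X_\bq^{hG}$ is null-homotopic. This fails for some actions of the $2$-torus.
\end{corollary}

We then turn to the cohomological form of the conjecture, in which ``isomorphism'' has to be replaced by ``split surjection''. Write $A(Y)$ for the polynomial forms on $Y$, and let $L=\bq[\beta,\beta^{-1}]$ with $|\beta|=2$. We prove (see Section 5):

\begin{theorem}\label{retract}
For any torus action, $k^*\colon L\otimes A(X_\bq^{hT})\to L\otimes A(X^T)$ has a section in the homotopy category of commutative differential graded $L$-algebras. In particular,
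$$
k^*\colon H^*(X_\bq^{hT};\bq)\longrightarrow H^*(X^T;\bq)
$$
is surjective, and has a multiplicative section preserving the parity of degrees.
\end{theorem}

The section cannot always preserve degrees, even for a rotation of $S^6$ (Example \ref{sphere}). Moreover, the conjecture in its literal form fails in every non-trivial case. Denote by $F_\bq$ the realization of the minimal model of $F$, which is the rationalization when $F$ is nilpotent.

\begin{theorem}\label{never}
Let $F$ be a component of $X^T$ and let $C$ be the component of $X_\bq^{hT}$ containing $k(F)$. Then $\pi_*(F_\bq)\to\pi_*(C)$ is injective. If $X$ is not rationally contractible, this map is not surjective and $H^*(C;\bq)\to H^*(F;\bq)$ is not injective.
\end{theorem}

The map $\kappa$ comes from the Borel localization theorem, and the elliptic case of Theorem \ref{main} is close to the description of fixed components by Hsiang and Allday \cite{hsi,all,ap}. The difficulty lies in the hyperbolic case. Localization connects two homotopy fixed points over the fraction field of $H^*(BT)$, in the spirit of Mathew's uniqueness of residue fields \cite{mat}, but the connecting homotopy may have poles of unbounded order. We show that there is no obstruction to removing them in codimension one. In rank two the only remaining point is the origin, and degrees take care of it. From rank three on, integral closures of ideals produce new components, which we do not attempt to classify.

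The codimension one argument is inspired by Hochster's solid algebras \cite{hoc}. Passing from a linear statement to a multiplicative one by the Poincar\'e--Birkhoff--Witt splitting is an idea used in \cite{cprw}. For a recent treatment of fixed points of $\mathbb Z/p$ through localized cochain algebras, see \cite{bs}.

Section 1 collects the tools, and Section 2 reduces homotopy of sections to a linear problem. Theorem \ref{main} is proved in Section 3, Theorem \ref{three} and Corollary \ref{cor} in Section 4, and Theorems \ref{retract} and \ref{never} in Section 5.

\section{Preliminaries: sections, localization and bar constructions}

Our reference for rational homotopy theory is \cite{fht}. Cohomology has rational coefficients and CDGA stands for commutative differential graded algebra. All ideals and localizations are homogeneous, and $\Omega_n=A(\Delta^n)$.

Put $R=H^*(BG)$ and let
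$$
\cA=(R\otimes\Lambda V,D)
$$
be the relative minimal model of the Borel fibration. Here $V=V^{\ge2}$ has finite type. With $\cA_n=R\otimes\Lambda V^{\le n}$ we have $DV^n\subset\cA_{n-1}$.

A \emph{section} is a morphism $\cA\to R$ of CDGA's over $R$. Given a section $\psi$, we may replace each $v\in V$ by $v-\psi(v)$ and so assume that $\psi(V)=0$. The linear part $D_1$ of $D$ is then a differential on $R\otimes V$.

The space $X_\bq^{hG}$ is weakly equivalent to the simplicial set $\Sec\cA$ whose $n$-simplices are the morphisms $\cA\to R\otimes\Omega_n$ over $R$, see \cite{bg,hae,bsz}. We use three standard facts about it.

\begin{itemize}
\item[(a)] Since $R$ has finite type, maps $Y\to\Sec\cA$ correspond to morphisms $\cA\to R\otimes A(Y)$ over $R$. Homotopic morphisms give homotopic maps, and $\pi_0\Sec\cA$ is the set of homotopy classes of sections.
\item[(b)] If $\psi(V)=0$ and $n\ge1$, there is a natural bijection
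$$
\pi_n(\Sec\cA,\psi)\cong H^{-n}\Hom_R\bigl((R\otimes V,D_1),R\bigr).
$$
\item[(c)] Two sections which are homotopic on every $\cA_n$ are homotopic. Indeed, the groups $\pi_1\Sec\cA_n$ are nilpotent, uniquely divisible and of finite rank. Their tower is therefore Mittag-Leffler, and \cite[IX.3.1]{bk} applies.
\end{itemize}

We next recall the localization theorem, in a form which controls denominators. Let $G=T$, and let $F_1,\dots,F_l$ be the components of $X^T$, with minimal models $\cF_i$. The inclusion $BT\times X^T\to X_{hT}$ is modeled by a morphism
$$
\rho=(\rho_i)\colon\cA\longrightarrow\prod_iR\otimes\cF_i.
$$

\begin{lemma}\label{loc}
There is a non-zero $e\in R$ which acts as zero on the cone of $\rho$ in the derived category of $\cA$-modules.
\end{lemma}

\begin{proof}
Up to a shift, the cone is $A(X_{hT},BT\times X^T)$. Attaching the cells of $X$ outside $X^T$ one at a time gives a finite filtration of this module. The quotients are the relative forms on the Borel constructions of pairs $(T/H\times D^n,T/H\times S^{n-1})$ with $H\ne T$.

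Each quotient is a module over the algebra $A((T/H\times D^n)_{hT})$. In this algebra, the Chern class of a non-trivial character of $T/H$ is a coboundary, so it acts null-homotopically. If two elements annihilate two terms of an exact triangle, their product annihilates the third. Take $e$ to be the product of these Chern classes.
\end{proof}

For general $G$, write $R_T=H^*(BT)$, so that $R=R_T^W$, and let $K$ be the graded fraction field of $R_T$. As a $T$-space, $X$ has the homotopy type of a finite $T$-CW complex \cite{ill}, and $R_T\otimes_R\cA$ is its model. Hence we have $W$-equivariant isomorphisms
$$
K\otimes_RH^*(X_{hG})\cong K\otimes_{R_T}H^*(X_{hT})\cong K\otimes H^*(X^T).
$$
A section $\varphi$ induces a $W$-equivariant homomorphism from this algebra to $K$. It sends the idempotent of exactly one component of $X^T$ to $1$. That component is $W$-invariant, and we define $\kappa(\varphi)$ to be it. Clearly $\kappa\circ\pi_0(k)$ is the identity when $G=T$.

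Finally, given two sections $\varphi$ and $\psi$, let
$$
\cP(\varphi,\psi)=B(R_\varphi,\cA,R_\psi)
$$
be the two-sided bar construction over $R$. With the shuffle product it is a CDGA, which models the fibrewise space of paths between the two sections. Replacing either section by a homotopic one changes it by a zigzag of quasi-isomorphisms over $R$. The algebra $\cP(\psi,\psi)$ has an augmentation to $R$.

Let $\mathcal S=(R\otimes\Lambda U,D)$ be a Sullivan algebra over $R$, augmented by $U\mapsto0$. The first Eulerian idempotent cuts out of $B(R,\mathcal S,R)$ a natural direct summand, the Harrison complex $\Harr\mathcal S$, which contains all bars of length one. Taking the linear part of the component of length one gives a surjective quasi-isomorphism
\begin{equation}\label{harr}
\Harr\mathcal S\stackrel{\simeq}{\longrightarrow}(R\otimes sU,-sD_1),\qquad |sv|=|v|-1.
\end{equation}
This is the identification of Harrison with Andr\'e--Quillen homology in characteristic zero, see \cite[\S4.5]{lod}.

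\section{A linear criterion for homotopy}

Call a CDGA $\cP$ over $R$ \emph{locally split} if the following holds. Let $N$ be a semifree $R$-module with a finite basis in non-negative degrees, and let $\iota\in N$ be a cocycle of degree zero. If some morphism of differential modules $N\to\cP$ takes $\iota$ to the class of $1$, then some morphism $N\to R$ takes $\iota$ to $1$.

This property is invariant under quasi-isomorphisms. Augmented algebras have it.

\begin{proposition}\label{crit}
Let $\varphi$ and $\psi$ be sections. If $R_T\otimes_R\cP(\varphi,\psi)$ is locally split over $R_T$, then $\varphi$ and $\psi$ are homotopic.
\end{proposition}

For the proof, assume that $\psi(V)=0$ and that $\varphi$ vanishes on $V^{<n}$. Consider the semifree module
$$
N=R\,\iota\oplus(R\otimes sV^{\le n}),\qquad d\iota=0,\quad d(sv)=\varphi(v)\,\iota-sD_1v.
$$

\begin{lemma}\label{lin}
There is a morphism $N\to\cP(\varphi,\psi)$ taking $\iota$ to $1$.
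\end{lemma}

\begin{proof}
The two sections agree on $\cA_{n-1}$, so $B(R,\cA_{n-1},R)$ is a subcomplex of $\cP(\varphi,\psi)$. For $v\in V^n$ we have $d[v]=\varphi(v)-[Dv]$, and $[Dv]$ lies in $\Harr\cA_{n-1}$. Therefore
$$
N'=R\cdot1\oplus\Harr\cA_{n-1}\oplus(R\otimes[V^n])
$$
is a subcomplex as well. The map (\ref{harr}) extends to a surjective quasi-isomorphism $N'\to N$ with $1\mapsto\iota$. As $N$ is a semifree extension of $R\,\iota$, this has a section with $\iota\mapsto1$.
\end{proof}

\begin{lemma}\label{flow}
Let $R'$ be a commutative $R$-algebra concentrated in even degrees, and let $\lambda\colon N\to R'$ be a morphism with $\lambda(\iota)=1$. Then $R'\otimes_R\cA$ has automorphisms $g_c$, $c\in\bq$, homotopic to the identity over $R'$, such that
$$
\varphi g_c(v)=(1-c)\varphi(v),\qquad v\in V^{\le n}.
$$
\end{lemma}

\begin{proof}
Define an $R'$-linear derivation $\theta$ of degree $-1$ by $\theta(v)=\lambda(sv)$ on $V^{\le n}$ and $\theta=0$ on $V^{>n}$. It vanishes on even generators, so it lowers the degree in the factor $\Lambda V$ by at least three. The differential raises that degree by at most one. Hence $\zeta=D\theta+\theta D$ is locally nilpotent, and we put $g_c=\exp(-c\zeta)$. With $\Omega_1=\Lambda(\sigma,d\sigma)$, the exponential of $-c[D+d,\sigma\theta]$ provides a homotopy from the identity to $g_c$.

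Let $v\in V^{\le n}$. Since $Dv\in\cA_{n-1}$ and $\varphi(V^{<n})=0$,
$$
\varphi\zeta(v)=\theta(D_1v)=\varphi(v),
$$
where the last equality says that $\lambda(d\,sv)=0$. In particular the $\varphi$-derivation $\varphi\zeta$ vanishes on $\cA_{n-1}$. As $\zeta(v)\in R'\otimes_R\cA_{n-1}$, we get $\varphi\zeta^i(v)=0$ for $i\ge2$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
The hypothesis depends only on the homotopy class of $\varphi$. Suppose inductively that $\varphi$ vanishes on $V^{<n}$. By Lemma \ref{lin} there is a morphism $N\to R_T$ with $\iota\mapsto1$. Averaging over $W$ we obtain one with values in $R$. By Lemma \ref{flow}, $\varphi$ is homotopic to the section $\varphi g_1$, which vanishes on $V^{\le n}$. Thus $\varphi$ and $\psi$ are homotopic on every $\cA_n$, and (c) applies.
\end{proof}

\section{The path components of $X_\bq^{hG}$}

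Until the proof of Theorem \ref{main} we take $G=T$. Fix a section $\varphi$, put $F=\kappa(\varphi)$, and let $\cF$ be the minimal model of $F$. Composing $\cA\to R\otimes\cF$ with the augmentation of $\cF$ gives a section $\psi$, which represents a true fixed point in $F$. We want to show that $\cP=\cP(\varphi,\psi)$ is locally split.

Consider the CDGA's $\cQ_i=B(R_\varphi,\cA,R\otimes\cF_i)$. By Lemma \ref{loc},
\begin{equation}\label{almost}
e\ \text{ acts null-homotopically on the cone of }\ R\longrightarrow\prod_i\cQ_i.
\end{equation}
So exactly one of the algebras $K\otimes_RH(\cQ_i)$ is non-zero, and it equals $K$. The idempotents of $K\otimes H^*(X^T)$ act on them both through $\varphi$ and through $\rho_i$. Hence the non-zero one corresponds to $F$, and we denote that factor $\cQ_i$ by $\cQ$. Observe that
\begin{equation}\label{fibre}
\cP=\cQ\otimes_\cF\bq\simeq B(\cQ,\cF,\bq).
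\end{equation}

Let $\cE=K\otimes_RH(\cP)$ and let $E$ be the image of $H(\cP)$ in $\cE$. Below, $\gp$ runs through the primes of $R$ of height one. The next lemma holds in any rank, and is the place where the finiteness of $X$ is essential.

\begin{lemma}\label{val}
The unit of $\cE$ is non-zero. If $c\in K$ and $c\cdot1\in E_\gp$, then $c\in R_\gp$.
\end{lemma}

\begin{proof}
Suppose not. Then $\pi^{-1}\cdot1\in E_\gp$ for some $\gp=(\pi)$. Put $\cO=R_\gp$. There are a class $h\in H(\cO\otimes_R\cP)$ and an integer $a\ge0$ with $\pi^a(1-\pi h)=0$. It follows that
$$
\pi^a=\pi^{a+m}h^m\qquad\text{for all }m\ge0.
$$
Now $H(K/\cO\otimes_R\cP)$ is a module over $H(\cO\otimes_R\cP)$, and each of its elements is killed by some power of $\pi$. Hence the whole module is killed by $\pi^a$.

Call a differential $R$-module $M$ \emph{bounded} if a single non-zero element of $R$ kills $H(K/\cO\otimes^{\mathbb L}_RM)$. Bounded modules are closed under shifts and extensions, and we have just seen that $\cP$ is bounded.

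The algebra $\cF$ is connected and has finite dimensional cohomology. So, as a module over itself, it is quasi-isomorphic to a finite iterated extension of shifts of $\bq$. Applying $\cQ\otimes^{\mathbb L}_\cF-$ and using (\ref{fibre}), we find that $\cQ$ is bounded. The other $\cQ_i$ are bounded because the units of their cohomology algebras are torsion. By (\ref{almost}), $R$ is bounded. This is absurd, as no non-zero element of $R$ kills $K/\cO$.
\end{proof}

The second lemma uses the fact that the fixed set is a space, so that its model has no elements of negative degree.

\begin{lemma}\label{pos}
The submodule $\overline E=\bigcap_\gp E_\gp$ of $\cE$ is zero in negative degrees.
\end{lemma}

\begin{proof}
The bar construction $B\cF$ is a commutative differential Hopf algebra. It is conilpotent and concentrated in non-negative degrees, and so is $\cH=H(B\cF)$. Put $\cP'=B(\cQ,\cF,\bq)$. Deconcatenation gives a coaction $\Delta\colon\cP'\to\cP'\otimes B\cF$, and the antipode shows that
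$$
\cP'\otimes_\cQ\cP'\longrightarrow\cP'\otimes B\cF,\qquad p\otimes p'\longmapsto(p\otimes1)\Delta p',
$$
is an isomorphism. Since $\cP'$ is semifree over $\cQ$ and $K\otimes_R\cQ\simeq K$, it induces an isomorphism
$$
\cE\otimes_K\cE\cong\cE\otimes\cH.
$$
If $h\in\cE$ is primitive, that is, $\Delta h=h\otimes1$, then $h\otimes1$ and $1\otimes h$ have the same image. Hence $h\in K\cdot1$.

The coaction is $R$-linear on $H(\cP)$, so $\overline E$ is a subcomodule of $\cE$. So is $\overline E^{<0}$, because $\cH$ has no elements of negative degree. If $\overline E^{<0}$ were non-zero, by conilpotence it would contain a non-zero primitive element $c\cdot1$. Lemma \ref{val} then gives $c\in\bigcap_\gp R_\gp=R$, which is impossible in negative degree.
\end{proof}

\begin{proposition}\label{two}
If $T$ has rank at most two, $\cP$ is locally split.
\end{proposition}

\begin{proof}
Let $N\to\cP$ and $\iota$ be as in the definition. The image $E'$ of $H(N)$ in $E$ is finitely generated and torsion free. Its double dual $E''=\bigcap_\gp E'_\gp$ is reflexive, hence free since $\dim R\le2$. It lies in $\overline E$, so by Lemma \ref{pos} it has a basis in non-negative degrees. The element $1\in E''$ is non-zero and of degree zero, so it belongs to a basis. We thus get an $R$-linear map $H(N)\to R$ taking $[\iota]$ to $1$.

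It remains to realize this map on chains. The graded modules $K$ and $I=\bigoplus_\gp K/R_\gp$ are injective, and the natural map $K/R\to I$ is a monomorphism. In rank one it is bijective. In rank two its cokernel is $\bigoplus_jH^1(\mathbb P^1,\cO_{\mathbb P^1}(j))$, with the $j$-th summand in degree $2j$. In either case it is bijective in degrees $\ge-2$.

Choose a morphism $f\colon N\to K$ inducing the above map on cohomology. Its composite with $K\to I$ is zero on cohomology. Therefore it equals $g\circ d$ for some $R$-linear $g\colon N\to I$ of degree $-1$. As $N$ lives in non-negative degrees, $g$ takes values in $K/R$. As $N$ is free, $g$ lifts to $\widetilde g\colon N\to K$. Then $f-\widetilde g\circ d$ is a morphism $N\to R$ taking $\iota$ to $1$.
\end{proof}

\begin{proposition}\label{ell}
If $X$ is rationally elliptic, then $\varphi=\psi$.
\end{proposition}

\begin{proof}
Every morphism $\cA\to K$ over $R$ factors through
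$$
P=\cA/(V^{\rm odd},DV^{\rm odd}).
$$
The quotient $P/R^+P$ is a summand of the cohomology of the pure algebra associated to the minimal model of $X$. It is finite dimensional by \cite[Prop. 1]{hal}. So $P$ is a finite $R$-module, and there are only finitely many such morphisms.

Normalize so that $\psi(V)=0$, and suppose that $n$ is the least degree with $\varphi(V^n)\ne0$. By Lemmas \ref{lin} and \ref{val}, the class of $\iota$ in $K\otimes_RH(N)$ is non-zero. Hence there is a morphism $N\to K$ with $\iota\mapsto1$. By Lemma \ref{flow} the morphisms $\varphi g_c\colon\cA\to K$, $c\in\bq$, are all different, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be general again. To prove surjectivity, let $F$ be a $W$-invariant component of $X^T$. The map $F\times EG/T\to X_{hG}$ is invariant under the diagonal action of $W$, so it gives a morphism
$$
\cA\longrightarrow A(F\times EG/T)^W.
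$$
By averaging, choose an equivariant quasi-isomorphism $R_T\to A(EG/T)$ and an invariant complement $C^1$ of the coboundaries in $A^1(F)$. Then $\mathcal C=\bq\oplus C^1\oplus A^{\ge2}(F)$ is a connected invariant subalgebra, quasi-isomorphic to $A(F)$.

Up to homotopy, our morphism lifts to $(R_T\otimes\mathcal C)^W$. Composing with the augmentation of $\mathcal C$ we get $\varphi\colon\cA\to R_T^W=R$. In cohomology, $\varphi$ is restriction to a point of $F$. It is therefore the identity on $R$, that is, a section, and $\kappa(\varphi)=F$.

For injectivity, let $\varphi$ and $\varphi'$ be sections with the same image under $\kappa$. Let $\varphi_T$ and $\varphi'_T$ be their extensions to $R_T\otimes_R\cA$.

If $X$ is elliptic, Proposition \ref{ell} gives $\varphi_T=\varphi'_T$, and so $\varphi=\varphi'$.

If the rank is at most two, apply Propositions \ref{two} and \ref{crit} to the group $T$. They show that $\varphi_T$ and $\varphi_T'$ are homotopic to the same true fixed point. Hence
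$$
R_T\otimes_R\cP(\varphi,\varphi')=\cP(\varphi_T,\varphi'_T)\simeq\cP(\varphi_T,\varphi_T)
$$
is locally split. Proposition \ref{crit}, now for $G$, shows that $\varphi$ and $\varphi'$ are homotopic.
\end{proof}

\section{Groups of rank at least three}

The examples rest on the fact that $f_1f_2$ is integral over the ideal $(f_1^2,f_2^2)$ without belonging to it.

\begin{proof}[Proof of Theorem \ref{three}]
Choose non-trivial characters $\chi_1,\chi_2$ of $T$ such that no $W$-conjugate of $\chi_1$ is proportional to $\chi_2$. Let $L_i=\bigoplus_{w\in W}w\chi_i$. The Euler classes $f_i$ of these representations lie in $R$, are coprime, and have the same degree $q=2|W|$. Since $\dim R\ge3$, the quotient
$$
\overline R=R/(f_1,f_2)
$$
is infinite dimensional. Fix an even $m\ge2$ such that $\overline R$ is non-zero in degree $2q+m-2$. Put
$$
M=G\times_T\bigl(S(L_1\oplus L_1)\times S(L_2\oplus L_2)\bigr),\qquad X=M_+\wedge S^m,
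$$
with trivial action on $S^m$. This is a simply connected finite $G$-complex. As $M^T$ is empty, $X^T$ is the base point.

The Borel construction of $M$ is modeled by $\cZ=R_T\otimes\Lambda(y_1,y_2)$ with $dy_i=f_i^2$. The space $X_{hG}$ is obtained by attaching $M_{hG}\times\Delta^m$ to $BG$ along $M_{hG}\times\partial\Delta^m$. So it is modeled by the subalgebra
$$
R\oplus\cZ\omega\subset\cZ\otimes\Omega_m,
$$
where $\omega$ is a volume form on $\Delta^m$. The ideal $\cZ\omega$ has square zero. Averaging over $W$ is therefore a retraction of CDGA's onto $R\oplus\cK\omega$, where $\cK=R\otimes\Lambda(y_1,y_2)$.

Let $\tau=f_2/f_1$, an element of degree zero, and consider the subrings
$$
U_0=R[\tau],\qquad U_1=R[\tau^{-1}],\qquad U=R[\tau,\tau^{-1}]
$$
of $K$. Clearly $U_0+U_1=U$, and $U_0\cap U_1=R$ by coprimality. It follows that $R$ maps quasi-isomorphically to
$$
\cR=\{\alpha\in U\otimes\Lambda(\sigma,d\sigma)\ :\ \alpha|_{\sigma=0}\in U_0,\ \alpha|_{\sigma=1}\in U_1\}.
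$$
For $h\in R$ of degree $2q+m-2$ define an $R$-linear map $\Phi_h\colon\cK\omega\to\cR$ by
$$
\Phi_h(\omega)=\Phi_h(y_1y_2\omega)=0,\quad \Phi_h(y_1\omega)=h\tau^{-1}d\sigma,\quad \Phi_h(y_2\omega)=h\tau\,d\sigma.
$$
It commutes with differentials because $f_1^2\tau=f_2^2\tau^{-1}$. Its image has square zero, so it extends to a morphism of CDGA's $R\oplus\cK\omega\to\cR$. We obtain a morphism $\cA\to\cR$ over $R$, and hence a homotopy class of sections $\varphi_h$.

Homotopic sections are homotopic as maps of $R$-modules, and $\Phi_h$ is linear in $h$. So it suffices to prove that $\Phi_h$ is null-homotopic only if $h$ vanishes in $\overline R$.

Let $\Theta$ be a null-homotopy, and write $\Theta(y_i\omega)=g_i(\sigma)$ and $\Theta(\omega)=b(\sigma)d\sigma$. Evaluating $\Phi_h=d\Theta+\Theta d$ on $y_1y_2\omega$ and on $y_1\omega$ gives
$$
g_2=\tau^2g_1,\qquad h\tau^{-1}=g_1'+f_1^2b.
$$
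The first equation shows that $g_1(1)\in\tau^{-2}U_1$. Integrating the second one from $0$ to $1$, we get
$$
h\tau^{-1}\in\tau^{-2}U_1+U_0+f_1^2U.
$$
Since $f_1\tau-f_2$ is irreducible as a polynomial in $\tau$, it generates the relations on $\tau$ in $U$. Hence $U/f_1U$ is the Laurent polynomial ring $\overline R[\tau,\tau^{-1}]$. Comparing coefficients of $\tau^{-1}$ there, we find that $h=0$ in $\overline R$.

For $G=(S^1)^3$ take $f_i=t_i$, $m=2$ and $h=c\,t_3^2$ with $c\in\bq$. Then $X=(S^3\times S^3)_+\wedge S^2$, which has the stated homotopy type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let an extra circle act trivially on $X$. Then
$$
\map(BS^1,X_\bq^{hG})\simeq X_\bq^{h(G\times S^1)},
$$
and the inclusion of the constant maps commutes with $\kappa$. If $G$ has rank one, both maps $\kappa$ are bijections onto the same set. So every map is homotopic to a constant one.

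In the example for $(S^1)^3$ the third factor acts trivially. For the remaining $2$-torus $G$, the space $X_\bq^{hG}$ is connected by Theorem \ref{main}, whereas $\map(BS^1,X_\bq^{hG})$ has infinitely many components.
\end{proof}

\section{The inclusion $k\colon X^T\to X_\bq^{hT}$}

In this section $G=T$, and we identify $X_\bq^{hT}$ with $\Sec\cA$.

\begin{proof}[Proof of Theorem \ref{retract}]
By (a), the identity of $\Sec\cA$ corresponds to a morphism $\epsilon\colon\cA\to R\otimes A(X_\bq^{hT})$. The map $k$ corresponds to $(1\otimes k^*)\epsilon$, which models the inclusion $BT\times X^T\to X_{hT}$. Choose a homomorphism $R\to L$ which does not kill the element $e$ of Lemma \ref{loc}. Then $e$ becomes a unit, and the composite
$$
L\otimes_R\cA\longrightarrow L\otimes A(X_\bq^{hT})\stackrel{k^*}{\longrightarrow}L\otimes A(X^T)
$$
is a quasi-isomorphism. This is the first assertion. For the second, pass to cohomology and set $\beta=1$.
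\end{proof}

\begin{example}\label{sphere}
Let the circle rotate one plane of $S^6$, with fixed set $S^4$. Then $\cA=\bq[t]\otimes\Lambda(x,y)$ with $|x|=6$ and $Dy=x^2$. The homotopy fixed point set is connected, and its Haefliger model \cite{hae} is
$$
\Lambda(x_1,x_2,x_3,y_1,\dots,y_6),\qquad |x_i|=2i,\quad dx_i=0,\quad dy_l=\sum_{i+j=l}x_ix_j.
$$
Its cohomology in degree four is spanned by $x_2$. The coboundaries in $\bq[x_1,x_2,x_3]$ of degree eight are spanned by $x_1^4$, $x_1^2x_2$ and $x_2^2+2x_1x_3$, so $x_2^2$ is not one of them. Thus no non-zero class of degree four has square zero, and $k^*$ has no section as a map of graded algebras. In particular $S^4_\bq$ is not a retract of $(S^6_\bq)^{hS^1}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{never}]
Let $\cF=(\Lambda Z,d)$ be the minimal model of $F$, and normalize so that $\rho_F\colon\cA\to R\otimes\cF$ takes $V$ to $R\otimes\Lambda^+Z$. By Lemma \ref{loc}, $K\otimes_R\rho_F$ is, up to quasi-isomorphism, the projection of a product onto the factor carrying the augmentation. It therefore induces a quasi-isomorphism of bar constructions. By (\ref{harr}), its linear part
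$$
(K\otimes V,D_1)\longrightarrow(K\otimes Z,0)
$$
is a quasi-isomorphism. This is the localization theorem for rational homotopy of \cite[\S3.3]{ap}.

Put $\mathcal D=\Hom_R(R\otimes V,R)$. It follows that $\Hom(Z,R)\to H(\mathcal D)$ is injective. By (b), the map $\pi_*(F_\bq)\to\pi_*(C)$ is its restriction to $\Hom(Z,\bq)$, so it is injective too.

Assume now that $X$ is not rationally contractible. Suppose first that $Z^j\ne0$ for some $j\ge3$. A non-zero map $Z^j\to R^2$ then gives an element of $\pi_{j-2}(C)$ which does not come from $\Hom(Z,\bq)$.

Otherwise $\pi_n(F_\bq)=0$ for $n\ge3$, and it suffices to see that $H^i(\mathcal D)\ne0$ for some $i\le-3$. Let $t$ be one of the generators of $R$. The exact sequence
$$
H^i(\mathcal D)\longrightarrow H^i(\mathcal D/t\mathcal D)\longrightarrow H^{i-1}(\mathcal D)
$$
shows that vanishing in degrees $\le-3$ passes from $\mathcal D$ to $\mathcal D/t\mathcal D$. Repeating this with the other generators, it passes to $\Hom(V,\bq)$. That would mean $V=V^2\ne0$, so $H^*(X)$ would be a non-trivial polynomial algebra, contradicting finiteness. Hence $\pi_*(F_\bq)\to\pi_*(C)$ is not surjective.

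Finally, suppose that $H^*(C)\to H^*(F)$ is injective. By Theorem \ref{retract} it is an isomorphism. Then $\cF\to A(F)$ lifts up to homotopy to $\mu\colon\cF\to A(C)$. The morphisms $\epsilon$ and $(1\otimes\mu)\rho_F$ from $\cA$ to $R\otimes A(C)$ become homotopic over $R$ after the quasi-isomorphism to $R\otimes A(F)$, so they are homotopic. By (a), the identity of $C$ factors through $F_\bq$ up to homotopy. Thus $\pi_*(F_\bq)\to\pi_*(C)$ is surjective, which we have just excluded.
\end{proof}

\end{document}
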